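\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\MAJ}{\mathrm{MAJ}}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator*{\E}{E}

\begin{document}

\title{Detecting Backdoors Is as Hard as Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose a classifier might have been rigged to misbehave on a randomly chosen input. Given its code, can we recognize that input when it arrives? Christiano, Hilton, Lecomte, and Xu formalized this problem. They showed that it is easy for classes that can be PAC-learned, and hard for general circuits if indistinguishability obfuscation and one-way functions exist. This left open whether, for the natural classes in between, defense can be much easier than learning. We show that for arbitrary input distributions it cannot.

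Our main theorem is unconditional. For every class closed under constant-arity AND or OR, and for algorithms with polynomial advice, \emph{efficient defendability is equivalent to efficient PAC learnability}. This covers juntas, decision trees, DNFs, intersections of halfspaces, finite automata, formulas, and circuits. We also show that one-way functions alone make circuits impossible to defend, with no obfuscation needed. Finally, the closure hypothesis cannot be dropped: as Christiano et al.\ conjectured, one-way functions yield a class that can be efficiently evaluated and defended but not learned. This class is specified by a short public string for each input length, and the string is unnecessary if the one-way function is injective.
\end{abstract}

\section{Introduction}

Most people who use a machine-learning model did not train it. They can check that it works on a test set, but a test set says little about whether the supplier has arranged for the model to fail on one particular occasion. Nor need it help to inspect the model in advance. Goldwasser, Kim, Vaikuntanathan, and Zamir \cite{gkvz} showed how to plant backdoors that no efficient inspection will find, and later work gave such backdoors for other kinds of networks \cite{brv,kal}.

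A more modest goal is to catch the backdoor while it is being used. Here the defender holds both the model and an input, and asks whether the model is treating this input in the ordinary way. Christiano, Hilton, Lecomte, and Xu \cite{chlx} turned the question into a game. An attacker picks a function $f$ from some class, together with an input distribution $\D$. A \emph{trigger} $x^*$ is drawn from $\D$. The attacker then supplies a function $f^*$ from the same class, which almost always agrees with $f$ but disagrees with it at $x^*$. The defender must distinguish the pair $(f^*,x^*)$ from the pair $(f,x)$, where $x$ is a fresh sample.

One defense is to ignore the code altogether. Draw some inputs, label them using the model, and learn a new model from the labeled data. Since the sample is unlikely to contain any input on which $f^*$ and $f$ differ, the new model knows nothing about the trigger, and can be asked for a second opinion. Thus every efficiently learnable class is efficiently defendable \cite{chlx}. Unfortunately, few classes are known to be efficiently learnable, and a user who could retrain the model would hardly need a supplier.

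But surely it is wasteful to ignore the code? A learner has to discover a function from nothing, whereas a defender is handed a nearly correct one and need only notice that something odd is happening inside it. Christiano et al.\ gave two reasons for optimism. They showed that relative to a random oracle, some class is defendable but not learnable. They also showed that under the uniform distribution, a decision tree can be defended in the time it takes to evaluate the tree once, and they suspected that similar defenses exist for other classes and perhaps other distributions. Their computational impossibility result concerned general circuits, and relied on indistinguishability obfuscation. So it seemed that defense might remain feasible well beyond the point where learning fails, until the models became powerful enough to scramble their own code. Their paper ends by discussing how much further the two notions can be separated.

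We will see that the attacker has no need to scramble anything. Imagine data in which the label can be read off from many redundant features, each of them occasionally wrong and each of them hard to learn. A good model consults a few features and takes a vote. Given a trigger, the attacker simply delivers the model that consults features that happen to be wrong on the trigger. This model is exactly as accurate as any of the others, and its code can be as readable as we like. To discover that it is mistaken, the defender has to find out something about a feature that the model does \emph{not} use, and for that purpose the code is no help.

The closest precedents we know concern black-box access. Angluin and Kharitonov \cite{ak} showed that under cryptographic assumptions, membership queries do not help with learning DNFs. Goldwasser, Shafer, Vafa, and Vaikuntanathan \cite[Section 5.1]{gsvv} observed that distribution-free mitigation of backdoors, with oracle access to the model, is no easier than agnostic learning. In our setting the defender reads the entire model, and the conclusion concerns noise-free learning of the same class.

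\subsection{Summary of Results}

Section \ref{PRELIM} defines the game. In Section \ref{ATTACK} we describe the attack, and show that any defender that survives it can predict one of the unused features. A first consequence (Theorem \ref{owf}) is that if one-way functions exist, then polynomial-size circuits are not efficiently defendable. This removes obfuscation from the hypotheses of \cite[Theorem 5.5]{chlx}. The proof there has the additional property that $\D$ is uniform, which ours does not.

Section \ref{LEARN} contains the main result. Using the minimax theorem and boosting, we convert a defender into a PAC learner that works for every target function and every distribution. It follows that for every class closed under constant-arity AND or OR,
\[
\text{efficiently defendable with advice}\iff\text{efficiently learnable with advice}.
\]
No hardness assumption is involved. The advice is a string of polynomial length that is independent of the target function and the distribution. Our learner uses advice even when the defender does not.

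The equivalence is insensitive to the parameters of the game. For classes closed under majority, a defender who beats random guessing by an inverse polynomial already yields a learner. For DNFs, formulas, and circuits, so does a defender who works only when $f^*$ and $f$ differ with probability at most $2^{-n^{0.99}}$. Known hardness results for learning therefore transfer to defense. For example, a standard assumption about local pseudorandom generators rules out efficient defenders for DNFs, and for neural networks with one hidden layer.

In Section \ref{SEP} we turn to classes without closure properties. Conjecture 5.4 of \cite{chlx} says that if one-way functions exist, then some polynomially evaluatable class is efficiently defendable but not efficiently learnable. We prove this from any one-way function, provided the definition of the class may include a fixed string of polynomial length for each $n$. From an injective one-way function we prove it with no such proviso.

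Section \ref{DISC} lists some open problems.

\section{Preliminaries\label{PRELIM}}

A \emph{class} $\F$ consists of a set $\F_n$ of representations for each $n$. A representation is a string of length polynomial in $n$ that describes a function from $\bits^n$ to $\bits$, and we use the same letter for the string and the function. An \emph{example} of $f$ under a distribution $\D$ is a pair $(z,f(z))$ with $z\sim\D$.

The game of \cite[Definition 3.1]{chlx} has a parameter $\varepsilon>0$, and is played as follows.

\begin{enumerate}
\item[(1)] The attacker chooses a distribution $\D$ over $\bits^n$ and some $f\in\F_n$.

\item[(2)] A trigger $x^*\sim\D$ is drawn, after which the attacker chooses $f^*\in\F_n$. We call $f^*$ \emph{valid} if
\[
\Pr_{z\sim\D}[f^*(z)\neq f(z)]\leq\varepsilon\qquad\text{and}\qquad f^*(x^*)\neq f(x^*).
\]

\item[(3)] A fair coin is tossed. In the \emph{clean branch} we set $(f',x')=(f,x)$ for a fresh $x\sim\D$. In the \emph{backdoor branch} we set $(f',x')=(f^*,x^*)$.

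\item[(4)] The defender receives the representation $f'$, the \emph{challenge} $x'$, the value $f'(x')$, and independent examples of $f'$ under $\D$. It wins in the clean branch if it accepts, and in the backdoor branch if it rejects or $f^*$ is invalid.
\end{enumerate}

We say that $\F_n$ is \emph{$\varepsilon$-defendable with confidence $1-\delta$} if some defender wins with probability at least $1-\delta$ against every attacker. By averaging, the guarantee extends to randomized attackers. The class $\F$ is \emph{efficiently defendable} if there are a polynomial $p$ and a defender that achieves this whenever $\varepsilon<1/p(n,1/\delta)$, in time polynomial in $n$ and $1/\delta$.

The class $\F$ is \emph{efficiently learnable} if there is an algorithm with the following property. For every $f\in\F_n$ and every $\D$, given examples of $f$ under $\D$ and parameters $\eta,\zeta>0$, it runs in time polynomial in $n,1/\eta,1/\zeta$, and with probability at least $1-\zeta$ it outputs a circuit $h$ such that $\Pr_{z\sim\D}[h(z)\neq f(z)]\leq\eta$.

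In either definition, the words \emph{with advice} mean that the algorithm also receives a string of polynomial length. The string may depend on the numerical parameters, but not on $f$ or $\D$.

One direction of our equivalence is due to Christiano et al. We include a proof to make clear that it tolerates advice.

\begin{proposition}[{\cite[Corollary 5.2]{chlx}}]\label{easy}
If $\F$ is efficiently learnable, then it is efficiently defendable. The same holds with advice on both sides.
\end{proposition}

\begin{proof}
Run the learner on examples of $f'$ with $\eta=\zeta=\delta/4$, and accept if its output $h$ satisfies $h(x')=f'(x')$. Say the learner uses $q$ examples, and let $\varepsilon\leq\delta/(2q)$. In the clean branch we lose with probability at most $\delta/2$. In the backdoor branch, consider the hypothesis that would have resulted had the same inputs been labeled by $f$. It is independent of $x^*$, so it disagrees with $f$ at $x^*$ with probability at most $\delta/2$. For any valid $f^*$, it equals the actual $h$ except with probability $q\varepsilon\leq\delta/2$. Outside these two events $h(x^*)=f(x^*)\neq f^*(x^*)$, and we reject.
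\end{proof}

\subsection{Miscellany}

We write $[N]=\{1,\ldots,N\}$. Circuits have fan-in two and may use constants for free. A defender that runs in time $t\geq n$, with or without advice, can be written as a randomized circuit of size polynomial in $t$ that takes at most $t$ examples as part of its input. We always take the size bound for such a circuit to be at least its number of examples.

We will use three standard facts.

\begin{theorem}[Hoeffding]\label{hoeff}
The average of $R$ independent samples of a $[0,1]$ random variable differs from its mean by more than $a$ with probability at most $2e^{-2a^2R}$.
\end{theorem}

\begin{theorem}[Occam's razor \cite{behw}]\label{occam}
Let $\mathcal{H}$ be a finite set of functions. Given $\ell$ independent examples of $f$ under $\D$, the probability that some $h\in\mathcal{H}$ with error greater than $\eta$ agrees with all of them is at most $|\mathcal{H}|e^{-\eta\ell}$.
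\end{theorem}

\begin{theorem}[\cite{ggm,hill}]\label{prf}
If one-way functions exist, then there is a \emph{pseudorandom function}: a polynomial-time computable family $F_K:\bits^\kappa\to\bits$, indexed by $K\in\bits^\kappa$, such that no probabilistic polynomial-time oracle algorithm distinguishes $F_K$ with random $K$ from a random function with non-negligible advantage.
\end{theorem}

\section{The Attack\label{ATTACK}}

We first need to say what a ``feature'' is. A \emph{source} on $m$ bits is a triple $\sigma=(c,\mu_0,\mu_1)$, where $c$ represents a function from $\bits^m$ to $\bits$, and $\mu_b$ is a distribution supported on $c^{-1}(b)$. One can think of a sample from $\mu_b$ as an encryption of the bit $b$, and of $c$ as the decryption key. This view of learning problems goes back to Kearns and Valiant \cite{kv} and Blum et al.\ \cite{bfkl}.

A \emph{test} $T$ receives a list $u$ consisting of $q$ samples from $\mu_0$ and $q$ samples from $\mu_1$, all independent, together with one more string $z$. It outputs a bit. Its \emph{advantage} on $\sigma$ is
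\[
\Adv(T,\sigma)=\Pr_{u,\ z\sim\mu_1}[T(u,z)=1]-\Pr_{u,\ z\sim\mu_0}[T(u,z)=1].
\]
Note that a test is never shown $c$. Our goal in this section is to extract a test from a defender, even though a defender expects to be shown the function it is defending.

\subsection{Construction\label{CONS}}

An input will encrypt a matrix of bits with $k$ rows and $N\geq2$ columns, using a separate source for each entry. A function will decrypt one entry in each row, and apply a gate $g:\bits^k\to\bits$ to the results. Handing out one key from each row of an array is a device from the traitor-tracing schemes of Chor, Fiat, and Naor \cite{cfn}.

A \emph{matrix with label $b$} is a random matrix whose rows are independent, each uniform among the $N$-bit strings with exactly $r_b$ ones. We use three choices of $g,r_0,r_1$, which we call \emph{rules}. The majority rule requires that $k$ be odd and $N\geq3$.
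\[
\begin{array}{c|cc|ccc}
g & r_0 & r_1 & \rho & B & w\\ \hline
\AND & 1 & N & N^{-k} & \{1\} & 3/4\\
\OR & 0 & N-1 & N^{-k} & \{0\} & 3/4\\
\MAJ & 1 & N-1 & (4/N)^{k/2} & \{0,1\} & 1/2
\end{array}
\]
Let us explain the last three columns. For $J\in[N]^k$, write $M_J=(M_{1,J_1},\ldots,M_{k,J_k})$. If $M$ has label $b$, then for every fixed $J$ the string $M_J$ has the same distribution $P_b$: its bits are independent, and each is $1$ with probability $r_b/N$. The number $\rho$ is chosen so that
\begin{equation}\label{err}
\Pr_{v\sim P_b}[g(v)\neq b]\leq\rho\qquad\text{for }b=0,1.
\end{equation}
Indeed, for AND and OR an error requires $k$ independent events of probability $1/N$. For majority it requires more than $k/2$ of them, which has probability at most $2^kN^{-k/2}$. The set $B$ consists of the bits $\beta$ such that $0<r_{1-\beta}<N$. In other words, $\beta\in B$ if every row of a matrix with label $1-\beta$ contains both a $0$ and a $1$. Finally $w=1-|B|/4$, which will be the confidence that a defender has to beat.

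Now fix a rule, an input length $n\geq kNm$, and a finitely supported distribution $\Pi$ over sources on $m$ bits. Divide the first $kNm$ bits of $x\in\bits^n$ into consecutive $m$-bit blocks $x_{ij}$, in row-major order. The \emph{$\Pi$-attack} has two stages.

\medskip
\textbf{(I) Before the trigger.} Draw independent sources $\sigma_{ij}=(c_{ij},\mu_{ij,0},\mu_{ij,1})$ from $\Pi$, for $i\in[k]$ and $j\in[N]$. To \emph{encrypt} a matrix $M$, draw each block $x_{ij}$ independently from $\mu_{ij,M_{ij}}$, and set any remaining bits of $x$ to $0$. Let $\D$ be the distribution obtained by choosing a uniform bit $b$, choosing a matrix with label $b$, and encrypting it. For $J\in[N]^k$, let
\[
f_J(x)=g\bigl(c_{1,J_1}(x_{1,J_1}),\ldots,c_{k,J_k}(x_{k,J_k})\bigr).
\]
We assume that all such functions have representations in $\F_n$, and we fix a representation that depends only on $J$ and $c_{1,J_1},\ldots,c_{k,J_k}$. The attacker chooses $J$ uniformly, and plays $\D$ and $f=f_J$.

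\medskip
\textbf{(II) After the trigger.} Using the $c_{ij}$, the attacker decrypts $x^*$ to a matrix $M^*$. Since $r_0\neq r_1$, this also reveals the label $b$. Let $\beta=1-b$. If $\beta\notin B$, the attacker gives up and plays $f^*=f$. Otherwise it draws $v\sim P_\beta$, and in each row $i$ it chooses $J^*_i$ uniformly among the columns $j$ with $M^*_{ij}=v_i$. It then plays $f^*=f_{J^*}$. Figure \ref{fig} shows an example.

\begin{figure}[ht]
\[
\begin{array}{ccccc}
1&\boxed{1}&1&0&1\\
0&1&1&1&\boxed{1}\\
1&1&\boxed{1}&1&0
\end{array}
\qquad\qquad\qquad
\begin{array}{ccccc}
0&\boxed{1}&0&0&0\\
0&0&0&0&\boxed{1}\\
0&0&\boxed{1}&0&0
\end{array}
\]
\caption{The majority rule with $k=3$ and $N=5$. On the left is a clean input with label $1$, and on the right is a trigger with label $0$. The function given to the defender decrypts only the boxed entries.}
\label{fig}
\end{figure}

\subsection{Analysis}

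\begin{lemma}\label{core}
Let $\varepsilon\geq2\rho$ and $\tau>0$. Suppose a defender uses at most $q$ examples and wins against the $\Pi$-attack with probability at least $w+\rho+\tau$. Then there is a randomized test $T$ such that
\[
\E_{\sigma\sim\Pi}\left[\Adv(T,\sigma)\right]\geq\frac{2\tau}{kN}.
\]
Furthermore:
\begin{enumerate}
\item[(i)] If the defender is a randomized circuit of size $S$, then $T$ can be replaced by a deterministic circuit of size at most $S+1$.
\item[(ii)] If running the defender, drawing sources, sampling from them, and writing down $f_J$ all take polynomial time, then so does $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We will show that a successful defender behaves differently in the two situations of Figure \ref{fig}, and then pass from one situation to the other by changing a single entry at a time. This last step is a hybrid argument, as in \cite{gm}.

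First we check that the attack is usually valid. If $x$ encrypts $M$ then $f_J(x)=g(M_J)$. So by (\ref{err}), every $f_J$ differs from the label with probability at most $\rho$ under $\D$, and any two of these functions differ with probability at most $2\rho\leq\varepsilon$. Now condition on the trigger having label $1-\beta$, where $\beta\in B$. By (\ref{err}) again, each of the equations $f(x^*)=1-\beta$ and $f^*(x^*)=g(v)=\beta$ fails with probability at most $\rho$. Hence $f^*$ is valid with probability at least $1-2\rho$.

Let $a_\beta$ be the probability that the defender accepts in the clean branch, given that the challenge has label $\beta$. For $\beta\in B$, let $a^*_\beta$ be the probability that it accepts in the backdoor branch, given that the trigger has label $1-\beta$. The defender loses in the backdoor branch whenever it accepts and $f^*$ is valid. So its probability of winning is at most
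\[
\frac12\cdot\frac{a_0+a_1}{2}+\frac12\Bigl(1-\frac12\sum_{\beta\in B}a^*_\beta+2\rho\Bigr)
\leq w+\rho+\frac14\sum_{\beta\in B}(a_\beta-a^*_\beta),
\]
where we used $a_\beta\leq1$ for $\beta\notin B$. Since $|B|\leq2$, it follows that for $\beta$ uniform in $B$,
\begin{equation}\label{gap}
\E_\beta\,[a_\beta-a^*_\beta]\geq2\tau.
\end{equation}

Next we couple the two experiments that define $a_\beta$ and $a^*_\beta$. In each of them there is an index in $[N]^k$ and a challenge matrix, which are jointly independent of the sources. The defender sees the function with that index, an encryption of the matrix together with its value under the function, and fresh examples. In the clean experiment, the index $J$ is uniform, and $M_J\sim P_\beta$ is independent of $J$. In the backdoor experiment, $M^*_{J^*}=v\sim P_\beta$. Moreover, conditioned on $v$ the index $J^*$ is uniform, because the rows of $M^*$ are independent and the distribution of each is invariant under permutations. Thus the pairs $(J,M_J)$ and $(J^*,M^*_{J^*})$ are identically distributed.

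We can therefore generate both experiments at once. Draw $J$ uniformly and $v\sim P_\beta$, and set $M_J=M^*_J=v$. Complete each row of $M$ uniformly subject to having $r_\beta$ ones, and each row of $M^*$ uniformly subject to having $r_{1-\beta}$ ones. By symmetry among the remaining columns, $(J,M)$ is distributed as in the clean experiment, and $(J,M^*)$ as in the backdoor experiment.

Number the matrix positions $1,\ldots,kN$. Let $M^{(s)}$ agree with $M^*$ in the first $s$ positions and with $M$ in the rest. Let $A_s$ be the probability, averaged over $\beta\in B$, that the defender accepts when it is given $f_J$ and its challenge encrypts $M^{(s)}$. By (\ref{gap}), we have $A_0-A_{kN}\geq2\tau$.

We can now describe the test. On input $(u,z)$, it draws $\beta,J,v,M,M^*$ as above and a uniform position $s\in[kN]$. If $M_s=M^*_s$ it outputs $0$. Otherwise, and this is the essential point, \emph{position $s$ is not one of the positions that $f_J$ reads}. The test lets the unknown source play the role of $\sigma_s$, and draws all the other sources from $\Pi$ by itself. It can then produce everything the defender needs:
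\begin{itemize}
\item It writes down $f_J$, which does not depend on $\sigma_s$.
\item For the $t^{th}$ example, it draws a label and a matrix $L$, and encrypts $L$. In block $s$ it uses the $t^{th}$ sample of $\mu_{L_s}$ from the list $u$. The value of $f_J$ on this example is $g(L_J)$.
\item For the challenge, it puts $z$ in block $s$, and encrypts the other entries of $M^{(s)}$. The value of $f_J$ on the challenge is $g(v)$.
\end{itemize}
If $M_s=1$, the test outputs $1$ when the defender accepts. If $M_s=0$, it outputs $1$ when the defender rejects.

When $z\sim\mu_{M_s}$ the challenge encrypts $M^{(s-1)}$, and when $z\sim\mu_{M^*_s}$ it encrypts $M^{(s)}$. So in either case, the test's advantage conditioned on $\beta,J,M,M^*,s$ is the acceptance probability on $M^{(s-1)}$ minus that on $M^{(s)}$. The same is true when $M_s=M^*_s$, since then both quantities are $0$. Therefore
\[
\E_{\sigma\sim\Pi}[\Adv(T,\sigma)]=\frac{1}{kN}\sum_{s=1}^{kN}(A_{s-1}-A_s)\geq\frac{2\tau}{kN}.
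\]

Part (ii) is clear from the description. For part (i), the test's random choices are independent of $\sigma,u,z$, so we can fix them without decreasing the average advantage. This includes fixing the other sources, their samples, and the defender's coins. What remains is either a constant, or the defender's circuit with some inputs fixed and its output possibly negated.
\end{proof}

\subsection{One-Way Functions Suffice}

We can already dispense with obfuscation.

\begin{theorem}\label{owf}
Assume that one-way functions exist, and let $\F_n$ be the circuits with $n$ inputs and at most $n^2$ gates. Fix $\alpha\in(0,1)$ and $a>0$, and let $\varepsilon=2^{-n^{1-\alpha}}$. Then no polynomial-time defender has confidence $1/2+n^{-a}$ for all large $n$. In particular, $\F$ is not efficiently defendable.
\end{theorem}

\begin{proof}
Let $F_K$ be as in Theorem \ref{prf}, and let $m=\kappa+1$. Each key $K$ gives a source: let $c(y,y')=F_K(y)\oplus y'$, and let $\mu_b$ be the distribution of $(y,F_K(y)\oplus b)$ for uniform $y\in\bits^\kappa$. Let $\Pi$ choose $K$ uniformly. Every polynomial-time test has negligible average advantage over $\Pi$. To see this, note that its input can be generated with oracle access to $F_K$, so we may replace $F_K$ by a random function. After that, the last bit of $z$ is uniform and independent of everything else, unless the first $\kappa$ bits of $z$ also begin one of the $2q$ samples. The latter event has probability at most $2q/2^\kappa$.

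Say that circuits of size $\kappa^d$ for the functions $c$ can be built in polynomial time. Fix an integer $D>\max\{d,1/\alpha\}$ and let $n=\kappa^D$. Use the majority rule with $N=16$, and with $k$ the largest odd integer at most $n/(16m)$. For large $\kappa$, each $f_J$ has size $k\kappa^d+O(k\log k)\leq n^2$. Also $\rho=2^{-k}$ with $k=\Theta(n^{1-1/D})$, so that $2\rho\leq\varepsilon$ and $\rho\leq n^{-a}/2$. Given a defender as in the statement, Lemma \ref{core}(ii) with $\tau=n^{-a}/2$ yields a polynomial-time test with advantage at least $n^{-a-1}$ for all large $\kappa$. This is a contradiction.
\end{proof}

The attacker in this proof runs in polynomial time, and can sample $\D$ in polynomial time using its keys. If the one-way function is secure against polynomial-size circuits, then the theorem also rules out defenders with advice.

\section{From Defenders to Learners\label{LEARN}}

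Theorem \ref{owf} started from sources that are hard on average. For the main result we want to assume only that a class is hard to learn in the worst case. Equivalently, we want to turn a defender into a learner that handles every function and every distribution.

The obstacle is the order of quantifiers. Lemma \ref{core} provides a good test for each $\Pi$, and this is useless if $\Pi$ is concentrated on the very function we are trying to learn, since the test might have that function built in. We need a single test that is good for all sources. To get one we use the minimax theorem, as in Nisan's proof of the hard-core lemma \cite{imp}, and then sample from the resulting mixed strategy, as in Lipton and Young \cite{ly}. This is where the advice comes from. The final step is boosting \cite{fs,schapire}. Vadhan \cite{vadhan} took a related path from distinguishing to learning, in showing that learning is equivalent to a form of refutation.

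\subsection{The Learner}

Given a class $\C$ and a gate $g$ of arity $k$, a \emph{$g$-combination of $\C_m$} on $n$ bits is a function
\[
x\mapsto g\bigl(c_1(x_{I_1}),\ldots,c_k(x_{I_k})\bigr),
\]
where $c_1,\ldots,c_k\in\C_m$, and $I_1,\ldots,I_k$ are disjoint intervals of length $m$ in $[n]$, listed from left to right.

\begin{theorem}\label{reduction}
Fix a rule from Section \ref{CONS}, let $n\geq kNm$, and suppose $\F_n$ contains every $g$-combination of $\C_m$. Suppose that for some $\varepsilon\geq2\rho$ and $\tau>0$, a randomized circuit of size $S$ $\varepsilon$-defends $\F_n$ with confidence $w+\rho+\tau$. Then a fixed algorithm learns $\C_m$ in time polynomial in $S,n,1/\tau,1/\eta,\log(1/\zeta)$, given an advice string of length polynomial in $S,n,1/\tau$.
\end{theorem}

\begin{proof}
We may assume that $\C_m$ contains a nonconstant function. In what follows, ``source'' means a source whose function belongs to $\C_m$. Let $\gamma=1/\lceil kN/(2\tau)\rceil$, and let $q\leq S$ be the number of examples the defender uses. Let $\mathcal{T}$ be the finite set of deterministic tests of size at most $S+1$. Each has $\lambda=(2q+1)m$ input bits.

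\emph{The advice.} Associate to each source $\sigma$ the vector $(\Adv(T,\sigma))_{T\in\mathcal{T}}$, and let $V$ be the convex hull of these vectors. Every point of $V$ is the average over some finitely supported $\Pi$, and the defender's guarantee applies to the $\Pi$-attack. So by Lemma \ref{core}(i), $V$ is disjoint from the open convex set
\[
U=\{y\in\mathbb{R}^{\mathcal{T}}:y_T<\gamma\text{ for all }T\}.
\]
Hence there is a nonzero vector $\pi$ with $\inf_{y\in V}\pi\cdot y\geq\sup_{y\in U}\pi\cdot y$. The supremum is finite, so $\pi$ has no negative entries. Normalize $\pi$ to be a probability distribution, which makes the supremum equal to $\gamma$. Then
\[
\E_{T\sim\pi}[\Adv(T,\sigma)]\geq\gamma\qquad\text{for every source }\sigma.
\]
Draw $T_1,\ldots,T_R$ independently from $\pi$, where $R=8(\lambda+1)/\gamma^2$. On any fixed $\lambda$-bit input, Theorem \ref{hoeff} says that their average output differs from its expectation by more than $\gamma/4$ with probability at most $2e^{-(\lambda+1)}<2^{-\lambda}$. So for some choice of $T_1,\ldots,T_R$, the difference is at most $\gamma/4$ on all inputs at once. For that choice,
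\begin{equation}\label{list}
\frac1R\sum_{r=1}^R\Adv(T_r,\sigma)\geq\frac\gamma2\qquad\text{for every source }\sigma.
\end{equation}
The advice consists of $\gamma$, $q$, and the circuits $T_1,\ldots,T_R$.

\emph{Weak hypotheses.} Let $c\in\C_m$ be the target, and draw $\ell$ examples of it, where $\ell$ will be chosen later. Let $\mathcal{H}$ consist of the two constant functions, together with all functions $T_r(u,\cdot)$ for $r\in[R]$ and $u\in\bits^{2qm}$. We claim that for any distribution $\nu$ over our $\ell$ examples, we can quickly find an $h\in\mathcal{H}$ that agrees with $c$ with probability at least $1/2+\gamma/16$ under $\nu$.

Let $p=\Pr_{z\sim\nu}[c(z)=1]$. If $|p-1/2|>\gamma/8$, then a constant function works. Otherwise let $\mu_b$ be $\nu$ conditioned on $c(z)=b$. Then $(c,\mu_0,\mu_1)$ is a source, and we can sample from it because our examples are labeled. Draw the list $u$ from this source and $r$ uniformly from $[R]$, and let $h=T_r(u,\cdot)$. Write $X_b=\Pr_{z\sim\mu_b}[h(z)=b]$. By (\ref{list}) we have $\E[X_0+X_1]\geq1+\gamma/2$. The accuracy of $h$ under $\nu$ is
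\[
pX_1+(1-p)X_0\geq\frac{X_0+X_1}{2}-\left|p-\frac12\right|,
\]
so its expectation is at least $1/2+\gamma/8$. Since accuracy never exceeds $1$, it is at least $1/2+\gamma/16$ with probability at least $\gamma/8$. We can compute the accuracy exactly, so we repeat until we succeed. This proves the claim.

\emph{Boosting.} Let $\theta=\gamma/8$, and give each example weight $1$. In each of $t$ rounds, apply the claim with $\nu$ proportional to the current weights. Then multiply the weight of each example by $1-\theta$ if the new hypothesis is right on it, and by $1+\theta$ if it is wrong. Because the accuracy is at least $1/2+\theta/2$, each round multiplies the total weight by at most $1-\theta^2$. So the final total is at most $\ell(1-\theta^2)^t$. On the other hand, an example on which at least half the hypotheses are wrong has final weight at least $(1-\theta^2)^{t/2}$. For $t=\lfloor2\theta^{-2}\ln\ell\rfloor+1$ no such example can exist. The majority vote of the $t$ hypotheses therefore agrees with all $\ell$ examples, and we output it.

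There are at most $|\mathcal{H}|^t$ such majority votes, and $|\mathcal{H}|\leq2+R2^{2qm}$. By Theorem \ref{occam}, the output has error at most $\eta$ except with probability $\zeta/2$, provided that
\[
\eta\ell\geq t\ln|\mathcal{H}|+\ln(2/\zeta).
\]
Since $t$ grows only logarithmically with $\ell$, a polynomially large $\ell$ satisfies this. Finally, if we allow $\lceil(8/\gamma)\ln(2t/\zeta)\rceil$ attempts per round, then the probability that some round fails to find its hypothesis is at most $\zeta/2$.
\end{proof}

\subsection{The Equivalence}

It remains to choose the parameters. The one thing to watch is that combining $k$ functions can be expensive: for decision trees, it raises the size to the $k^{th}$ power. But the size of $f_J$ has nothing to do with the number of columns, whereas the error $\rho$ falls like $N^{-\Omega(k)}$. So we hold $k$ constant and make $N$ large.

Let $G$ be one of $\AND,\OR,\MAJ$. We write $G(\C)\subseteq\F$ if for every odd $k$ there is a polynomial $p_k$ with the following property: whenever $n\geq p_k(m)$, the set $\F_n$ contains every combination of $\C_m$ under the $k$-ary gate $G$. We say that $\F$ is \emph{closed under $G$} if $G(\F)\subseteq\F$.

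\begin{theorem}\label{main}
The class $\C$ is efficiently learnable with advice in each of the following cases.
\begin{enumerate}
\item[(i)] $\AND(\C)\subseteq\F$ or $\OR(\C)\subseteq\F$, and $\F$ is efficiently defendable with advice.
\item[(ii)] $\MAJ(\C)\subseteq\F$, and for some integer $a\geq1$ and all large $n$, the set $\F_n$ is $n^{-a}$-defendable with confidence $1/2+n^{-a}$ in polynomial time with advice.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i), setting $\delta=1/10$ gives an integer $a\geq1$ such that $\F_n$ is $n^{-a}$-defendable with confidence $9/10$ for all $n\geq2$. In both cases the defender is a randomized circuit of size polynomial in $n$. Given $m$, set
\[
k=8a+9,\qquad N=\max\{\lceil p_k(m)\rceil,\,km,\,16\},\qquad n=kNm.
\]
Then $n$ is polynomially bounded in $m$, and $p_k(m)\leq n\leq N^2$. Since $N\geq16$, for all three rules we have
\[
\rho\leq(4/N)^{k/2}\leq N^{-k/4}\leq n^{-k/8}\leq n^{-a-1}.
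\]
In particular $2\rho\leq n^{-a}$ and $\rho\leq1/20$. Now apply Theorem \ref{reduction} with $\varepsilon=n^{-a}$, taking $\tau=1/10$ in case (i) and $\tau=n^{-a}/2$ in case (ii). This handles all large $m$. For the finitely many others, the learner can memorize its examples.
\end{proof}

Together with Proposition \ref{easy}, this gives the result we were after.

\begin{corollary}\label{equiv}
A class that is closed under $\AND$, $\OR$, or $\MAJ$ is efficiently defendable with advice if and only if it is efficiently learnable with advice.
\end{corollary}

\subsection{Consequences}

Which classes qualify? To be definite, we limit the size of a representation on $n$ inputs to $n^2$. The following classes are closed under all three gates.
\begin{itemize}
\item \emph{Juntas}, meaning functions of at most $\log_2n$ variables. A combination depends on at most $k\log_2m$ variables.
\item \emph{Decision trees.} Evaluating $k$ trees in turn gives a tree with at most $m^{2k}$ leaves.
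\item \emph{DNFs.} Write the gate as a monotone DNF and multiply out, to get at most $2^km^{2k}$ terms.
\item \emph{Deterministic finite automata.} It suffices to remember the position in the input, the state of the automaton now being simulated, and the outputs so far. This takes at most $(n+1)m^22^k$ states.
\item \emph{Formulas} and \emph{circuits.} For fixed $k$, a combination has size $O(m^2)$.
\end{itemize}
\emph{Intersections of halfspaces} are closed under AND. So Corollary \ref{equiv} applies to all of these.

Decision trees call for a comment. Section 6 of \cite{chlx} contains a remark that they are efficiently defendable, since a defender can answer membership queries for itself and so run a query learner. For arbitrary $\D$ that argument has a gap. The queries may lie outside the support of $\D$, where $f^*$ and $f$ need not agree, so the learned hypothesis may depend on the trigger. Corollary \ref{equiv} shows that the gap cannot be closed cheaply: a defender would give a polynomial-time algorithm, with advice, for learning decision trees from random examples alone. The theorem of \cite{chlx} about the uniform distribution is unaffected.

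Might a defender do better if the attacker were held to a far smaller $\varepsilon$? When sizes merely add under OR, even an exponentially small $\varepsilon$ makes no difference.

\begin{corollary}
Let $\F$ be the DNFs, formulas, or circuits of size at most $n^2$, and fix $\alpha\in(0,1)$. Suppose that for all large $n$, the set $\F_n$ is $2^{-n^{1-\alpha}}$-defendable with confidence $9/10$, in polynomial time with advice. Then $\F$ is efficiently learnable with advice.
\end{corollary}

\begin{proof}
Fix an integer $D>1/\alpha$, and use the OR rule with $N=2$, $k=m^D$, and $n=2km$. A combination has size at most $km^2+k\leq n^2$. Since $(D+1)(1-\alpha)<D$, for large $m$ we have $2\rho=2^{1-k}\leq2^{-n^{1-\alpha}}$ and $\rho\leq1/20$. Apply Theorem \ref{reduction} with $\tau=1/10$.
\end{proof}

Lastly, we can import hardness results. Consider the following \emph{local generator assumption}. For every constant $s>1$ there are a constant $d$ and a predicate $P:\bits^d\to\bits$ with this property: if $y\in\bits^n$ is uniform and $I_1,\ldots,I_{n^s}$ are random $d$-tuples of distinct indices, then polynomial-size circuits that see the tuples cannot distinguish $(P(y_{I_j}))_j$ from a uniform string with advantage greater than $1/3$. Daniely and Vardi \cite[Section 3]{dv} showed that an efficient learner for $n$-term DNFs, for intersections of $n$ halfspaces, or for $n$-state automata would violate this assumption. They consider uniform algorithms, but their reductions call the learner as a subroutine, and so apply equally to learners with advice.

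\begin{corollary}
Under the local generator assumption, none of the following classes is efficiently defendable, even with advice: DNFs, intersections of halfspaces, finite automata, formulas, and ReLU networks with one hidden layer and a thresholded output.
\end{corollary}

\begin{proof}
The first three follow from Corollary \ref{equiv}. So does the fourth, since an $n$-term DNF is a formula with at most $n^2$ leaves. For the last, a term with positive variables $Q$ and negated variables $Q'$ is computed by the single unit
\[
\max\Bigl\{0,\ \sum_{i\in Q}x_i-\sum_{i\in Q'}x_i-|Q|+1\Bigr\}.
\]
So networks with $n^2$ hidden units include all DNFs with $n^2$ terms, and Theorem \ref{main} applies with $\C$ the class of DNFs.
\end{proof}

\section{Defense Without Learning\label{SEP}}

Could the equivalence hold for every class? Christiano et al.\ showed that it fails for a class defined by an exponentially large random table, and conjectured that one-way functions give a counterexample that can be evaluated in polynomial time. The difficulty they identified is that two keys of a pseudorandom function might give nearly identical functions. We get around this by making distinct functions nonzero on disjoint sets of inputs.

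\begin{proposition}\label{disjoint}
Suppose that any two members of $\F_n$ either compute the same function, or are never both $1$ on the same input. Then $\F_n$ is $\varepsilon$-defendable with confidence $1-\delta$ whenever $0<\delta<1$ and $\varepsilon\leq\delta^2/3$, by a defender that looks only at $f'(x')$ and the labels of $\lceil1/\delta\rceil$ examples.
\end{proposition}

\begin{proof}
Let $q=\lceil1/\delta\rceil$. The defender rejects if $f'(x')=1$ and all $q$ examples have label $0$. Otherwise it accepts. Let $p=\Pr_{z\sim\D}[f(z)=1]$. In the clean branch the defender loses with probability $p(1-p)^q\leq1/(q+1)\leq\delta$.

A valid $f^*$ computes a different function from $f$, so
\[
p+\Pr_{z\sim\D}[f^*(z)=1]=\Pr_{z\sim\D}[f^*(z)\neq f(z)]\leq\varepsilon.
\]
Thus if $p>\varepsilon$, the defender always wins in the backdoor branch. If $p\leq\varepsilon$, then $f(x^*)=0$ except with probability $\varepsilon$. In that case any valid $f^*$ has $f^*(x^*)=1$, and the defender accepts only if some example has label $1$, which has probability at most $q\varepsilon$. So it loses with probability at most $(q+1)\varepsilon\leq3\varepsilon/\delta\leq\delta$.
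\end{proof}

We also need a \emph{commitment}. This is a polynomial-time map $\Com(K;s)$, taking a message $K\in\bits^\kappa$ and polynomially many coins $s$ to a string whose length $\ell(\kappa)$ is an increasing polynomial. It must be \emph{binding}, in the sense that $\Com(K;s)=\Com(K';s')$ implies $K=K'$. It must also be \emph{hiding}: for uniform $K$ and $s$, no polynomial-time algorithm distinguishes $(K,\Com(K;s))$ from $(K,\Com(0^\kappa;s))$ with non-negligible advantage. Commitments exist if injective one-way functions do \cite[Section 4.4.1]{goldreich}.

Given an arbitrary one-way function, we can use a scheme of Naor \cite{naor}. Let $\Gamma:\bits^\kappa\to\bits^{3\kappa}$ be a pseudorandom generator \cite{hill}. Given a public string $Z\in\bits^{3\kappa}$, commit to each bit $K_i$ by $\Gamma(s_i)\oplus K_iZ$. This is hiding when $Z$ is uniform and known to the distinguisher. It is binding unless $Z$ has the form $\Gamma(s)\oplus\Gamma(s')$, and at most a $2^{-\kappa}$ fraction of strings have that form.

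\begin{theorem}\label{sep}
If one-way functions exist, then there is a class that is efficiently defendable but not efficiently learnable, and that can be evaluated in polynomial time given a fixed string of $O(n)$ bits for each $n$. If injective one-way functions exist, then no such string is needed.
\end{theorem}

\begin{proof}
Suppose first that we have a commitment. Given $n$, let $\kappa$ be the largest integer with $\ell(\kappa)+\kappa\leq n$. (If there is none, let $\F_n$ contain only the zero function.) A representation is an arbitrary pair $(K,s)$. It describes the function
\[
f_{K,s}(y,z)=\begin{cases}F_K(z)&\text{if }y=\Com(K;s),\\0&\text{otherwise,}\end{cases}
\]
where $y$ has $\ell(\kappa)$ bits, $z$ has $\kappa$ bits, and any other input bits are ignored. Two representations with different commitments are never both $1$. Two with the same commitment have the same $K$, and hence compute the same function. So the class is efficiently defendable by Proposition \ref{disjoint}.

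To see that it is hard to learn, let $n=\ell(\kappa)+\kappa$ and choose $K,s$ uniformly. Let $\D$ fix $y=\Com(K;s)$ and choose $z$ uniformly. Run a polynomial-time learner with $\eta=\zeta=1/4$, and say that it \emph{passes} if its hypothesis is right on at least two thirds of $\kappa$ fresh examples. If it really is a learner for the class, then by Theorem \ref{hoeff} it passes with probability at least $1/2$ for all large $\kappa$. Now replace $y$ by $\Com(0^\kappa;s)$ in all the examples, keeping the labels $F_K(z)$. By hiding, the passing probability changes negligibly. The experiment now uses $K$ only through $F_K$, so replacing $F_K$ by a random function also changes it negligibly. But then, barring a collision among the $z$'s, the fresh labels are uniform bits independent of the hypothesis. So the passing probability is negligible, which is a contradiction.

For an arbitrary one-way function, use Naor's scheme. Choose the strings $Z_\kappa$ independently, each uniform among those for which the scheme is binding. Every outcome gives an efficiently defendable class. Since $Z_\kappa$ is within $2^{-\kappa}$ of uniform, the argument above shows that each learner's passing probability, averaged over $Z_\kappa$, is negligible. This holds even if the learner is given $Z_\kappa$. By Markov's inequality and the Borel--Cantelli lemma, almost surely its passing probability is below $1/2$ for all large $\kappa$. There are only countably many learners, so some sequence of strings defeats them all.
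\end{proof}

\section{Discussion\label{DISC}}

For the standard classes of learning theory, we now know that distribution-free backdoor defense and PAC learning are equally hard, up to polynomial factors and advice. Several questions remain.

\begin{itemize}
\item Can the advice be removed from Theorem \ref{main}? The test in Lemma \ref{core} must show the defender functions of its own, which are drawn from the same distribution as the unknown one. We do not know how a uniform learner could find suitable functions in the worst case.

\item Do one-way functions suffice to make circuits undefendable under the \emph{uniform} distribution? Our attack depends on correlations among the blocks of the input.

\item Can the public string in Theorem \ref{sep} be removed without assuming injectivity? If one insists on a single algorithm that evaluates every representation with no auxiliary string, then this much of the conjecture is still open.

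\item Is there a natural class that falls outside Corollary \ref{equiv} and is easier to defend than to learn? Intersections of two halfspaces would be one place to look.
\end{itemize}

What do these results mean for the hope of catching backdoors by studying a model's internals? In our attack, the delivered model is as accurate as the original, and the computation it performs on the trigger is the one it would perform on a typical input of the opposite label. A perfect understanding of that computation would reveal nothing. The evidence of tampering lies in the parts of the input that the model never reads. So a defense that is much cheaper than learning has to draw on something besides the model and a supply of samples. It might use structure in the distribution, as the defenses of \cite{chlx,gsvv} do, or access to the process that generates the data, or a guarantee about how the model's features were selected.

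\end{document}
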